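\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}}{\end{proof}}
\newcommand{\eps}{\varepsilon}

\title{Strong chromatic index and its fractional relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for each fixed $k$, the strong chromatic index of any $K_k$-minor-free multigraph of maximum degree $\Delta$ exceeds its fractional relaxation by only $o(\Delta)$.

Cames van Batenburg, de Joannis de Verclos, Kang and Pirot placed the asymptotic strong chromatic index of a minor-closed class between its fractional chromatic number and its chromatic number. Our theorem shows that the fractional chromatic number is the exact answer. It also reduces the asymptotic form of their conjecture on multigraphs to their fractional problem about odd cycles and double edges, which remains open.

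By related methods, we show that $2$-degenerate graphs have strong chromatic index at most $4\Delta+100$, which is sharp up to the additive constant. For $d$-degenerate graphs, we lower the coefficient of $\Delta$ from $4d-2$ to $3d-1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, while multigraphs may have parallel edges but no loops. Two distinct edges of a multigraph $G$ \emph{conflict} if they share an end or some edge of $G$ joins them, that is, if they are adjacent in the square $L(G)^2$ of the line graph. A \emph{strong edge-colouring} gives different colours to conflicting edges, and the least number of colours it needs is the \emph{strong chromatic index} $\chi_2'(G)$. The \emph{fractional strong chromatic index} is $\chi_{2,f}'(G)=\chi_f(L(G)^2)$, where $\chi_f$ is the fractional chromatic number. If $G$ has an edge, this is the least $r$ for which some random induced matching contains each edge with probability at least $1/r$. Both parameters are at least the maximum degree $\Delta$.

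Although $\chi_2'$ can be quadratic in $\Delta$, it is linear once a minor is excluded. Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST90} proved the bound $4\Delta+4$ for planar graphs by splitting the edges into matchings, contracting each matching and colouring the resulting minor. Cames van Batenburg, de Joannis de Verclos, Kang and Pirot~\cite{CJKP} carried this argument over to general classes. For a class ${\cal G}$ of graphs, let $\chi({\cal G})$ and $\chi_f({\cal G})$ be the suprema of $\chi$ and $\chi_f$ on ${\cal G}$, and let $\chi_2'({\cal G},\Delta)$ be the maximum of $\chi_2'$ on the members of ${\cal G}$ of maximum degree at most $\Delta$.

\begin{thm}[\cite{CJKP}]\label{thm:sandwich}
If ${\cal G}$ is closed under contracting edges and attaching pendant edges, then
\[
\chi_f({\cal G})\le\limsup_{\Delta\to\infty}\frac{\chi_2'({\cal G},\Delta)}{\Delta}\le\chi({\cal G}).
\]
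\end{thm}

\noindent
For $K_k$-minor-free graphs, this puts strong edge-colouring somewhere between Hadwiger's problem and its fractional relaxation. The known bounds at the two ends are far apart. Reed and Seymour~\cite{RS98} showed that these graphs have fractional chromatic number at most $2(k-1)$. A linear bound on their chromatic number was found only in 2026 (see~\cite{KWY26} for an account), and a recent preprint~\cite{thirty} gives $30(k-1)$.

Our main result shows that the problem belongs at the fractional end. It holds for each graph individually, and also for multigraphs.

\begin{thm}\label{thm:main}
For every $k$ and every $\eps>0$ there is $\Delta_0$ such that any $K_k$-minor-free multigraph $G$ of maximum degree at most $\Delta$, where $\Delta\ge\Delta_0$, satisfies
\[
\chi_2'(G)\le\chi_{2,f}'(G)+\eps\Delta.
\]
\end{thm}

\noindent
This is an analogue of Kahn's theorem~\cite{Kahn96} that the chromatic index of a multigraph is asymptotic to its fractional chromatic index. For strong edge-colouring, Luo, Yu and Zhou~\cite{LYZ26} and Wang~\cite{Wang26} recently rounded particular fractional colourings built from random orders, in their work on the Brualdi--Quinn Massey and Erd\H{o}s--Ne\v{s}et\v{r}il conjectures. Theorem~\ref{thm:main} needs an excluded minor, but it rounds an arbitrary fractional colouring.

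As a first consequence, we close the gap in Theorem~\ref{thm:sandwich} for minor-closed classes. Such a class is \emph{proper} if it omits some graph.

\begin{cor}\label{cor:simple}
If ${\cal G}$ is a proper minor-closed class that is closed under attaching pendant edges, then
\[
\lim_{\Delta\to\infty}\frac{\chi_2'({\cal G},\Delta)}{\Delta}=\chi_f({\cal G}).
\]
In particular, for fixed $k\ge3$, any $K_k$-minor-free graph of maximum degree $\Delta$ has strong chromatic index at most $(2(k-1)+o(1))\Delta$.
\end{cor}

\noindent
The counterexamples to Hadwiger's Conjecture announced in~\cite{OpenAI26} show that the factor $2$ here cannot be replaced, for all $k$, by anything smaller than $75/52$.

For multigraphs the extremal constant can exceed $\chi({\cal G})$. The principal conjecture of~\cite{CJKP} predicts its value in terms of the excluded clique.

\begin{conjecture}[\cite{CJKP}]\label{conj:main}
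If $k\ge4$, then every $K_k$-minor-free multigraph $G$ of maximum degree $\Delta$ has $\chi_2'(G)\le\frac32(k-2)\Delta$.
\end{conjecture}

\noindent
That paper proves the case $k=4$, as well as the same bound on the clique number of $L(G)^2$ for all $k\ge4$. It also reduces the fractional version of the conjecture to a bound on the parameter
\[
\lambda({\cal G})=\tfrac12\sup\chi_f\bigl(L(G)^2[A]\bigr).
\]
Here $G$ ranges over the multigraphs with underlying graph in ${\cal G}$, and $A\subseteq E(G)$ over the vertex-disjoint unions of odd cycles and double edges. We find that $\lambda$ governs the integral problem too.

\begin{cor}\label{cor:multi}
Let ${\cal G}$ be a proper minor-closed class. Among multigraphs of maximum degree at most $\Delta$ with underlying graph in ${\cal G}$, the largest strong chromatic index is $(\lambda({\cal G})+o(1))\Delta$. For $K_k$-minor-free multigraphs it is at most $(3(k-1)+o(1))\Delta$.
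\end{cor}

\noindent
Thus, for each $k$, Conjecture~\ref{conj:main} holds up to $o(\Delta)$ if and only if the fractional Conjecture~15 of~\cite{CJKP} holds. In the same way, the conjecture of Kang and van Loon~\cite{KL19} that $(\frac92+o(1))\Delta$ colours suffice for planar multigraphs is equivalent to the bound $\lambda\le\frac92$ for planar graphs. We do not settle either conjecture. For large $k$, Conjecture~\ref{conj:main} would lower the Reed--Seymour factor from $2$ to $\frac32$.

The proof of Theorem~\ref{thm:main} gives palettes to bundles of edges and then repairs the few conflicts that the palettes overlook. This approach is also useful when no minor is excluded. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. For $2$-degenerate graphs, Chang and Narayanan~\cite{CN13} proved the bound $10\Delta-10$. After several improvements, Choi, Kim, Kostochka and Raspaud~\cite{CKKR18} reached $5\Delta+1$, and Yu and Yu~\cite{YY23} saved a further sublinear term. We determine the correct coefficient.

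\begin{thm}\label{thm:two}
Any $2$-degenerate graph $G$ of maximum degree $\Delta$ satisfies $\chi_2'(G)\le4\Delta+100$.
\end{thm}

\noindent
For a lower bound, take $K_{d,d}$ and give each of its two sides $\Delta-d$ new common neighbours. This graph is $d$-degenerate and its $2d\Delta-d^2$ edges pairwise conflict. For $d=2$ it is the planar example of~\cite{FGST90}, so only the additive constant in Theorem~\ref{thm:two} can be improved.

For general $d$, the best bounds we know of have the form $(4d-2)\Delta-O(d^2)$. They are due to Yu~\cite{Yu15} and Wang~\cite{Wang14}, following D\k{e}bski, Grytczuk and \'Sleszy\'nska-Nowak~\cite{DGS15}.

\begin{thm}\label{thm:degenerate}
For fixed $d\ge1$, any $d$-degenerate graph $G$ of maximum degree $\Delta$ satisfies $\chi_2'(G)\le(3d-1+o(1))\Delta$.
\end{thm}

\noindent
Theorem~\ref{thm:two} and the example above suggest that the true coefficient might be $2d$. Proposition~\ref{prop:lower} below shows that this is already false for $d=3$.

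\subsection*{Outline of the paper}
Section~\ref{sec:tools} collects what we need about vertex orders and partitions. We prove Theorem~\ref{thm:main} in Section~\ref{sec:rounding} and deduce Corollaries~\ref{cor:simple} and~\ref{cor:multi} in Section~\ref{sec:classes}. Section~\ref{sec:two} contains the proof of Theorem~\ref{thm:two}. In Section~\ref{sec:higher} we prove Theorem~\ref{thm:degenerate} and give the construction that exceeds $2d\Delta$.

\section{Orders and partitions}\label{sec:tools}

Suppose the vertices of a multigraph are linearly ordered. If $u$ and $v$ are adjacent and $u<v$, then $u$ is a \emph{parent} of $v$ and $v$ is a \emph{child} of $u$. The earlier end of an edge is its \emph{top}, and the later end is its \emph{bottom}. If two edges share an end, then that end is adjacent to the other end of either edge. This gives the following description of conflicts.
\begin{equation}\label{eq:conflict}
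\parbox{0.8\textwidth}{Two distinct edges conflict if and only if an end of one of them is a parent of an end of the other.}
\end{equation}

We use the next lemma for edges that our main procedures leave uncoloured.

\begin{lemma}\label{lem:greedy}
Suppose each vertex of a multigraph $G$ has at most $d\ge1$ parents, and $F\subseteq E(G)$ has maximum degree at most $D$. Then $\chi(L(G)^2[F])\le4dD$.
\end{lemma}

\begin{proof}
For $f\in F$, at most $2dD$ edges of $F$ are incident to a parent of an end of $f$, and $f$ is one of them. By~\eqref{eq:conflict}, $L(G)^2[F]$ has an orientation with all out-degrees at most $2dD-1$. So each of its nonempty subgraphs has a vertex of degree at most $4dD-2$, and we may colour greedily.
\end{proof}

Call $u$ a \emph{partner} of $v$ if $u<v$ and the two vertices have a common child. The bound of Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz on the strong $2$-colouring number implies the following.

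\begin{thm}[\cite{HOQRS17}]\label{thm:order}
For $k\ge4$, any $K_k$-minor-free graph has a vertex order in which each vertex has at most $5\binom{k-1}{2}$ parents and at most $5\binom{k-1}{2}$ partners.
\end{thm}

We also need the decomposition theorem of Klein, Plotkin and Rao. Let $0\le i<W$ be integers. To perform a \emph{$W$-chop with offset $i$}, choose a root in each component. Then, for every $\ell\equiv i\pmod W$, delete the edges between vertices at distances $\ell$ and $\ell+1$ from that root.

\begin{thm}[\cite{KPR93}]\label{thm:KPR}
For every $k$ there is $s$ such that, for every sufficiently large $W$, there is $D$ with the following property. After any $s$ successive $W$-chops of a $K_k$-minor-free graph $G$, any two vertices in the same remaining component are at distance at most $D$ in $G$.
\end{thm}

A vertex $v$ is \emph{interior} for a partition of $V(G)$ if its part contains all vertices within distance $3$ of $v$. We record a standard consequence of Theorem~\ref{thm:KPR}.

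\begin{lemma}\label{lem:padded}
For all positive integers $k$ and $N$ there are $p$ and $D$ such that any $K_k$-minor-free multigraph $G$ has vertex partitions $\Pi_1,\dots,\Pi_p$ with the following properties.
\begin{enumerate}
\item[$(i)$] Any two vertices in the same part of some $\Pi_i$ are at distance at most $D$ in $G$.
\item[$(ii)$] Each vertex is interior for at least $(1-1/N)p$ of the partitions.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $s$ from Theorem~\ref{thm:KPR} and a large $W\ge6sN$. Always choose the first vertex of a component, in some fixed order, as its root. Each of the $p=W^s$ sequences of offsets then gives a partition into components, and these partitions satisfy $(i)$.

Fix a vertex $v$, and consider the subgraph induced by the ball of radius $3$ about $v$. As long as this subgraph has lost no edge, the distances from its vertices to the current root differ by at most $6$. So at most $6$ of the $W$ offsets for the next chop delete one of its edges. It therefore stays intact for at least $(1-6s/W)p$ sequences, which gives $(ii)$.
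\end{proof}

\section{Rounding a fractional colouring}\label{sec:rounding}

Sampling colour classes independently from a fractional colouring may miss a constant proportion of the edges. We will instead group the edges into boundedly many bundles at each vertex, so that edges in a bundle are nearly interchangeable. The samples then only need to hit each bundle often enough. This works when the edge multiplicities avoid a long interval, and we arrange that by using several scales.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\setcounter{claim}{0}
We may assume that $k\ge4$ and that $G$ has an edge. Put $d=5\binom{k-1}{2}$ and order $V(G)$ as in Theorem~\ref{thm:order}. Let $r=\chi_{2,f}'(G)$, so that $r\le4d\Delta$ by Lemma~\ref{lem:greedy}. Let $M$ be a random induced matching containing each edge with probability at least $1/r$.

Fix an integer $N\ge\max\{2,\,28d^3(d+1)/\eps\}$, and take $p$, $D$ and $\Pi_1,\dots,\Pi_p$ from Lemma~\ref{lem:padded}. Set $\theta_0=1$ and, for $j=1,\dots,N$,
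\[
\sigma_j=\frac{\theta_{j-1}}{N^2},\qquad
T_j=\left(\frac{2d}{\sigma_j}\right)^{d},\qquad
\theta_j=\frac{1}{N^2T_j}.
\]
Note that $\theta_j<\sigma_j<\theta_{j-1}$. All these constants, and those implicit in the $O(\cdot)$ notation below, depend only on $k$ and $\eps$. We assume that $\Delta$ is large in terms of them.

For the moment, fix a \emph{scale} $j\in\{1,\dots,N\}$. An edge is \emph{thick} if its multiplicity exceeds $\theta_{j-1}\Delta$, \emph{thin} if its multiplicity is at most $\theta_j\Delta$, and \emph{medium} otherwise. For distinct vertices $v$ and $u$, let $m(v,u)$ be the number of thin edges with top $v$ whose bottom is a child of $u$. The \emph{shadow} of a thin edge $e$ with top $v$ and bottom $x$ is
\[
S(e)=\{\,u\ne v : u\text{ is a parent of }x,\text{ and either }u<v\text{ or }m(v,u)>\sigma_j\Delta\,\}.
\]
We partition the thick and thin edges into \emph{bundles}, each of which has a \emph{top}, a \emph{core} and a \emph{shadow}.
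\begin{itemize}
\item A thick bundle consists of all edges with given top $v$ and given bottom $x$, provided these edges are thick. Its top is $v$, its core is $\{v,x\}$ and its shadow is empty.
\item A thin bundle consists of all thin edges with given top $v$ and given shadow $S$. Its top is $v$, its core is $\{v\}$ and its shadow is $S$.
\end{itemize}
Two distinct bundles \emph{clash} if their cores intersect, or their cores are joined by an edge, or the shadow of one meets the core of the other. The edges within a bundle pairwise conflict. If two bundles clash, then each edge of one conflicts with each edge of the other, and so their tops are at distance at most $3$.

\begin{claim}\label{clm:few}
Each vertex is the top of at most $1/\theta_{j-1}$ thick bundles and at most $T_j$ thin bundles.
\end{claim}

\begin{claimproof}
The first bound follows from the degree bound. For the second, fix $v$. Each thin edge with top $v$ contributes to $m(v,u)$ for at most $d-1$ vertices $u$. So at most $(d-1)/\sigma_j$ vertices satisfy $m(v,u)>\sigma_j\Delta$. Any other vertex in the shadow of such an edge is a partner of $v$. The possible shadows are therefore subsets of size less than $d$ of a fixed set of size at most $d+(d-1)/\sigma_j\le2d/\sigma_j-1$. There are at most $T_j$ such subsets.
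\end{claimproof}

\begin{claim}\label{clm:palettes}
Using at most $r/N+p$ colours in all, we can give each bundle $B$ a palette $P(B)$ so that clashing bundles have disjoint palettes and
\[
|P(B)|\ge\frac{|B|}{N}-\frac{|B|}{N^2}-p\Delta^{2/3}.
\]
\end{claim}

\begin{claimproof}
Let $a=\lceil r/(Np)\rceil$, and use the colours $(i,t)$ with $1\le i\le p$ and $1\le t\le a$.

Fix $i$ and a part $U$ of $\Pi_i$, and let $M_1,\dots,M_a$ be independent copies of $M$. An induced matching contains at most one edge of a bundle $B$, so each $M_t$ meets $B$ with probability at least $|B|/r$. By Hoeffding's inequality, the probability that fewer than
\begin{equation}\label{eq:hits}
\frac{|B|}{Np}-\Delta^{2/3}
\end{equation}
of the matchings meet $B$ is at most $\exp(-2\Delta^{4/3}/a)$. Since $a=O(\Delta)$, this is $\exp(-\Omega(\Delta^{1/3}))$. By Lemma~\ref{lem:padded}$(i)$, at most $(\Delta+1)^{D+1}$ bundles have their top in $U$. Hence we can fix $M_1,\dots,M_a$ so that every such bundle is met at least the number of times in~\eqref{eq:hits}. If the top of $B$ lies in $U$ and is interior for $\Pi_i$, put $(i,t)$ in $P(B)$ whenever $M_t$ meets $B$. Do this separately for each $i$ and $U$.

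Suppose two clashing bundles both receive $(i,t)$. Their tops are interior for $\Pi_i$ and at distance at most $3$, so they lie in the same part. Then a single induced matching meets both bundles, which is impossible. The bound on $|P(B)|$ follows from~\eqref{eq:hits} and Lemma~\ref{lem:padded}$(ii)$.
\end{claimproof}

Edges can conflict even when their bundles do not clash. The next claim removes these conflicts at a small cost.

\begin{claim}\label{clm:colour}
Let $E'$ be a set of thick and thin edges with $|E'\cap B|\le|B|/N$ for each bundle $B$. There is a partial colouring of $E'$ with at most $r/N+p$ colours in which no two conflicting edges have the same colour, and each vertex is the top of at most $6d^2\Delta/N^2$ uncoloured edges of $E'$.
\end{claim}

\begin{claimproof}
For a vertex $b$, let $Z_1(b)$ be the set of thin edges whose bottom is a parent of $b$. Let $Z_2(b)$ be the set of thin edges $e$ such that $b$ is a parent of the bottom of $e$, but $b$ is not the top of $e$ and $b\notin S(e)$. Write $Z(b)=Z_1(b)\cup Z_2(b)$.

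Each parent of $b$ is the bottom of at most $d\theta_j\Delta$ thin edges, so $|Z_1(b)|\le d^2\theta_j\Delta$. If an edge of $Z_2(b)$ has top $v$, then $v$ is a partner of $b$ and $m(v,b)\le\sigma_j\Delta$, by the definition of shadows. So $|Z_2(b)|\le d\sigma_j\Delta$, and
\[
|Z(b)|\le2d^2\sigma_j\Delta.
\]

We proceed in two stages. In the first, go through the edges of $E'$ in increasing order of their bottoms. Give each edge a colour from the palette of its bundle that has not yet been used in that bundle. For a thin edge with bottom $x$, also avoid the colours on $Z_1(x)$, whose edges in $E'$ have all been processed already. If no colour is available, leave the edge uncoloured.

If some edge of $E'\cap B$ is left uncoloured, then at least $|P(B)|$ edges of $B$ have been coloured when $B$ is thick, and at least $|P(B)|-d^2\theta_j\Delta$ when $B$ is thin. By Claims~\ref{clm:few} and~\ref{clm:palettes}, the number of uncoloured edges of $E'$ with a given top is at most
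\[
\frac{\Delta}{N^2}+O(\Delta^{2/3})+T_jd^2\theta_j\Delta=(1+d^2)\frac{\Delta}{N^2}+O(\Delta^{2/3}).
\]

In the second stage, simultaneously uncolour every edge whose colour appears on $Z(b)$ for some $b$ in the core of its bundle. Bundles with the same top clash, so the coloured edges with a given top have distinct colours. The cores of their bundles contain at most $1+1/\theta_{j-1}$ vertices in total. The number of these edges that lose their colour is therefore at most
\[
\left(1+\frac{1}{\theta_{j-1}}\right)2d^2\sigma_j\Delta\le4d^2\frac{\Delta}{N^2}.
\]
Adding the two estimates gives the stated bound.

Suppose that conflicting edges $e$ and $f$ still have the same colour. Their bundles are then distinct and do not clash. By~\eqref{eq:conflict}, we may assume that an end $x$ of $e$ is a parent of an end $y$ of $f$. Call an end of an edge \emph{loose} if it lies outside the core of that edge's bundle. This happens exactly when the edge is thin and the end is its bottom. There are four cases.
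\begin{enumerate}
\item[$(a)$] If neither $x$ nor $y$ is loose, then the cores are adjacent and the bundles clash.
\item[$(b)$] If both are loose, then $e\in Z_1(y)$, so $f$ avoided the colour of $e$ in the first stage.
\item[$(c)$] If only $x$ is loose, then $e\in Z_1(y)$, so $f$ was uncoloured in the second stage.
\item[$(d)$] If only $y$ is loose, then $x$ is not the top of $f$ and $x\notin S(f)$, because the bundles do not clash. So $f\in Z_2(x)$, and $e$ was uncoloured in the second stage.
\end{enumerate}
Each case is a contradiction.
\end{claimproof}

We now combine the scales. Call two edges \emph{equivalent} if they have the same top and, at every scale, they are either both medium or in the same bundle. By Claim~\ref{clm:few}, there are $O(1)$ equivalence classes with a given top. From each class, set aside fewer than $N$ edges and divide the rest equally among sets $E_1,\dots,E_N$. Then $|E_j\cap B|\le|B|/N$ for each bundle $B$ at scale $j$.

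For each $j$, apply Claim~\ref{clm:colour} at scale $j$ to the edges of $E_j$ that are not medium at that scale, using new colours each time. This takes at most $r+Np$ colours.

Fix a vertex $v$. Among the edges with top $v$ that are medium at scale $j$, a proportion of at most $1/N$ lie in $E_j$. No edge is medium at two scales, so at most $\Delta/N$ edges with top $v$ were omitted for being medium. The total number of uncoloured edges with top $v$ is thus at most
\[
N\cdot\frac{6d^2\Delta}{N^2}+\frac{\Delta}{N}+O(1)\le\frac{7d^2\Delta}{N}.
\]
Each vertex has at most $d$ parents, so the uncoloured edges have maximum degree at most $7d^2(d+1)\Delta/N$. By Lemma~\ref{lem:greedy}, they need at most $28d^3(d+1)\Delta/N\le\eps\Delta$ further colours. Hence $\chi_2'(G)\le r+Np+\eps\Delta\le r+2\eps\Delta$. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Minor-closed classes}\label{sec:classes}

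Every proper minor-closed class excludes some $K_k$, so Theorem~\ref{thm:main} applies to it. What remains is to identify the fractional optimum, for which we use Theorem~11 and Proposition~16 of~\cite{CJKP}.

\begin{thm}[\cite{CJKP}]\label{thm:fractional}
Let ${\cal G}$ be a class of graphs.
\begin{enumerate}
\item[$(i)$] If ${\cal G}$ is closed under contracting edges, then each $G\in{\cal G}$ of maximum degree $\Delta$ has $\chi_{2,f}'(G)\le\chi_f({\cal G})(\Delta+1)$.
\item[$(ii)$] Each multigraph $G$ of maximum degree $\Delta$ with underlying graph in ${\cal G}$ has $\chi_{2,f}'(G)\le\lambda({\cal G})\Delta$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Theorems~\ref{thm:main} and~\ref{thm:fractional}$(i)$ give $\chi_2'({\cal G},\Delta)\le(\chi_f({\cal G})+o(1))\Delta$.

Conversely, fix $H\in{\cal G}$ and attach $q=\Delta-\Delta(H)$ pendant edges to each of its vertices. In a strong edge-colouring, each vertex of $H$ has $q$ colours on its pendant edges, and adjacent vertices have disjoint sets of such colours. So at least $q\chi_f(H)$ colours are used. Let $\Delta\to\infty$ and then take the supremum over $H$.

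The last assertion follows from~\cite{RS98}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
The upper bound follows from Theorems~\ref{thm:main} and~\ref{thm:fractional}$(ii)$.

For the lower bound, fix $G$ and $A$ as in the definition of $\lambda({\cal G})$. Replace each edge of $A$ by $q=\lfloor(\Delta-\Delta(G))/2\rfloor$ parallel edges. The result has maximum degree at most $\Delta$ and needs at least $q\chi_f(L(G)^2[A])$ colours. Again let $\Delta\to\infty$ and take the supremum.

Finally, $A$ is a union of three matchings. For each such matching $A'$, the graph $L(G)^2[A']$ is a minor of $G$. So $\lambda({\cal G})\le\frac32\chi_f({\cal G})$, and by~\cite{RS98} this is at most $3(k-1)$ when $K_k$ is excluded.
\end{proof}

\section{$2$-degenerate graphs}\label{sec:two}

Here we construct the palettes directly. The conflicts they overlook are repaired by exchanging colours among edges with the same top.

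\begin{proof}[Proof of Theorem~\ref{thm:two}]
\setcounter{claim}{0}
Order $V(G)$ so that each vertex has at most two parents.

\begin{claim}\label{clm:initial}
There is a colouring $\varphi$ of $E(G)$ with at most $4\Delta+4$ colours such that the following hold, where $C(v)$ is the set of colours on edges with top $v$.
\begin{enumerate}
\item[$(i)$] Edges with the same top have distinct colours.
\item[$(ii)$] If $u$ and $v$ are adjacent, then $C(u)\cap C(v)=\emptyset$.
\item[$(iii)$] If $x$ has two parents $u$ and $v$, then $\varphi(ux)\notin C(v)$.
\item[$(iv)$] For each vertex $v$ and colour $c$, at most two children of $v$ are bottoms of edges of colour $c$.
\end{enumerate}
\end{claim}

\begin{claimproof}
We build an auxiliary multigraph $H$. For each vertex $x$ with two parents, join those parents by an edge $\hat x$. For each vertex $x$ with one parent, let $\hat x$ join that parent to a new vertex, placed at the end of the order. We identify an edge of $G$ with top $v$ and bottom $x$ with the half of $\hat x$ at $v$.

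The multigraph $H$ has maximum degree at most $\Delta$, so it is contained in a $2\lceil\Delta/2\rceil$-regular multigraph. By Petersen's $2$-factor theorem, its edges can be partitioned into $\lceil\Delta/2\rceil$ submultigraphs of maximum degree at most $2$. We use eight colours for each of these, and different colours for different submultigraphs. This ensures $(iv)$.

Let $H'$ be one of the submultigraphs. Call a vertex a \emph{peak} if two edges of $H'$ join it to earlier vertices. We divide the half-edges of $H'$ into two \emph{rounds} so that
\begin{itemize}
\item two half-edges at the same vertex are in different rounds, and
\item the two halves of any edge incident to a peak are in the same round.
\end{itemize}
On a path or an even cycle (possibly of length two), assign whole edges to the rounds alternately. On an odd cycle, the peaks are pairwise nonadjacent, so some edge is not incident to a peak. Cut that edge into its two halves and alternate along the resulting path.

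Fix a round, and let $R$ be the set of edges of $H'$ with at least one half in it. Each vertex is joined to an earlier vertex by at most one edge of $R$. Indeed, for a peak this follows from the two conditions above, and for any other vertex it already holds in $H'$. So $G+R$ is $3$-degenerate and has a proper vertex-colouring with four colours, which we reserve for this round. Give each edge of $G$ in the round the colour of its top.

Each vertex is the top of at most one edge in a round, which gives $(i)$. Properness on $G$ gives $(ii)$. For $(iii)$, note that $\hat x$ belongs to $R$ in the round containing $ux$, so $u$ and $v$ have different colours in that round.
\end{claimproof}

We next define a partial colouring $\psi$. Each vertex keeps a \emph{pool} of colours, initially empty. Process the edges in increasing order of their bottoms. Let $e$ have top $u$ and bottom $x$. If $x$ has another parent $v$, call a colour \emph{forbidden} for $e$ if $\psi$ uses it on an edge with bottom $v$. Those edges have already been processed, and there are at most two of them. If $x$ has no other parent, no colour is forbidden.
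\begin{itemize}
\item If $\varphi(e)$ is not forbidden, set $\psi(e)=\varphi(e)$.
\item Otherwise, say that $e$ is \emph{displaced by $v$}, and add $\varphi(e)$ to the pool of $u$. If the pool contains a colour that is not forbidden, remove one such colour and let it be $\psi(e)$. If not, leave $e$ uncoloured.
\end{itemize}
Under $\psi$, the coloured edges with top $u$ have distinct colours, all in $C(u)$. After each step, the size of the pool of $u$ equals the number of edges with top $u$ that have been left uncoloured. An edge is left uncoloured only if the pool, after the addition, has size at most two. So each vertex is the top of at most two uncoloured edges. Moreover, by $(iv)$, each vertex displaces at most four edges.

Now, simultaneously for all $v$, uncolour each edge with top $v$ whose colour is used by $\psi$ on an edge displaced by $v$, or on an edge whose bottom is a parent of $v$. This affects at most $4+4$ edges with top $v$.

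\begin{claim}
No two conflicting edges that remain coloured have the same colour.
\end{claim}

\begin{claimproof}
Suppose $e$ and $f$ are such edges. Their tops are distinct, and they are nonadjacent by $(ii)$. By~\eqref{eq:conflict}, we may assume that an end $a$ of $e$ is a parent of an end $b$ of $f$. Note that $a$ is not the top of $f$, as otherwise the two tops would be equal or adjacent.

If $b$ is the top of $f$, then $a$ is the bottom of $e$, and so $f$ was uncoloured. Hence $b$ is the bottom of $f$, and $a$ is its other parent. If $a$ is the bottom of $e$, then $\psi(e)$ was forbidden for $f$. Hence $a$ is the top of $e$. If $f$ was not displaced, then $\psi(f)=\varphi(f)\notin C(a)$ by $(iii)$, whereas $\psi(e)\in C(a)$. So $f$ was displaced by $a$, and then $e$ was uncoloured, a contradiction.
\end{claimproof}

Each vertex is the top of at most ten uncoloured edges and the bottom of at most two. By Lemma~\ref{lem:greedy}, these edges need at most $4\cdot2\cdot12=96$ new colours. The total is at most $4\Delta+100$.
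\end{proof}

\section{Higher degeneracy}\label{sec:higher}

As in~\cite{DGS15,Wang14,Yu15}, we colour greedily along a degeneracy order. The saving comes from first splitting the edges into groups in which no two bottoms are adjacent.

\begin{lemma}\label{lem:stable}
Suppose each vertex of a graph $G$ has at most $d$ parents. Let $X$ be a stable set containing at most $q$ children of each vertex, and let $F$ be the set of edges with bottom in $X$. Then $\chi(L(G)^2[F])\le(3d-1)q+d^2$.
\end{lemma}

\begin{proof}
Colour $F$ greedily in increasing order of tops. Let $e\in F$ have top $v$ and bottom $x$. Consider an earlier edge of $F$ that conflicts with $e$, with top $u\le v$ and bottom $y$. As $x$ and $y$ are nonadjacent, \eqref{eq:conflict} leaves the following possibilities.
\begin{enumerate}
\item[$(a)$] $u$ is $v$ or a parent of $v$. This accounts for at most $(d+1)q-1$ edges.
\item[$(b)$] $u\ne v$ and $u$ is a parent of $x$. This accounts for at most $(d-1)q$ edges.
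\item[$(c)$] $u\ne v$ and $y$ is a child of $v$. This accounts for at most $(d-1)q$ edges.
\item[$(d)$] $y$ is a parent of $v$. This accounts for at most $d^2$ edges.
\end{enumerate}
So at most $(3d-1)q+d^2-1$ colours are unavailable for $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
Fix an order in which each vertex has at most $d$ parents. Put $N=\lceil\Delta^{1/4}\rceil$ and $t=3\sqrt{\Delta\ln\Delta}$. Give the vertices independent uniform labels from $\{1,\dots,N\}$, and call a vertex \emph{bad} if it has the same label as one of its parents. Let $A_v$ be the event that some label appears on more than $\Delta/N+t$ children of $v$, or that more than $d\Delta/N+t$ children of $v$ are bad.

When the labels are revealed in order, each vertex is bad with conditional probability at most $d/N$. So the number of bad children of $v$ is stochastically dominated by a binomial variable with parameters $\Delta$ and $d/N$. By Hoeffding's inequality, $A_v$ has probability at most $(N+1)\Delta^{-18}$. The event depends only on labels within distance $2$ of $v$, so it is mutually independent of all but at most $(\Delta+1)^4$ of the other events. For large $\Delta$, the Lov\'asz Local Lemma gives a labelling for which no $A_v$ occurs.

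The vertices that are not bad form $N$ stable sets, one for each label. The bad vertices can be partitioned into $d+1$ stable sets. Apply Lemma~\ref{lem:stable} to each of these $N+d+1$ sets, with new colours each time. The number of colours is at most
\[
(3d-1)\left(\Delta+Nt+(d+1)\left(\frac{d\Delta}{N}+t\right)\right)+(N+d+1)d^2,
\]
which is $(3d-1+o(1))\Delta$.
\end{proof}

Our last construction shows that the coefficient $2d$, correct for $d\le2$, is not correct in general.

\begin{prop}\label{prop:lower}
Let $d$ be a positive multiple of $3$. For every $n\ge1$ there is a $d$-degenerate graph of maximum degree at most $2n+3d$ whose strong chromatic index is at least $\frac{25}{6}dn$.
\end{prop}

\begin{proof}
Take disjoint stable sets $S,U,U',Z,P,Q,R$ of size $d/3$ and $K,K'$ of size $d$. Make $S,U,U',K$ pairwise completely adjacent, and do the same for $Z,P,Q,K'$. Join $Z$ completely to $K$, and $R$ completely to $K'$. Now add \emph{outer} vertices: $2n$ with neighbourhood $K$, another $2n$ with neighbourhood $K'$, and $n$ with each of the five neighbourhoods
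\[
S\cup U\cup Z,\qquad S\cup U'\cup Z,\qquad U\cup U'\cup R,\qquad P\cup Q\cup R,\qquad P\cup Q.
\]
Each original vertex has exactly $2n$ outer neighbours and at most $3d$ others. The order $S,U,U',K,Z,P,Q,K',R$, followed by the outer vertices, shows that the graph is $d$-degenerate.

Consider a strong edge-colouring with $4dn+s$ colours. For each of the nine sets $X$, let $C(X)$ be the set of colours on edges from $X$ to outer vertices. These edges pairwise conflict, so $|C(X)|=2n|X|$. Let $Y$ be the set of colours on edges from $U\cup U'$ to the outer vertices with neighbourhood $U\cup U'\cup R$.

The sets $C(S),C(U),C(U'),C(K)$ are pairwise disjoint, so together they contain all but $s$ colours. An edge from $Z$ to an outer vertex conflicts with every edge defining these four sets, except possibly those defining $Y$. Hence $|C(Z)\setminus Y|\le s$.

Likewise, $C(Z),C(P),C(Q),C(K')$ together contain all but $s$ colours. There are $dn/3$ edges from $R$ to the outer vertices with neighbourhood $P\cup Q\cup R$. They have distinct colours, none of which is in $C(P)\cup C(Q)\cup C(K')\cup Y$. At most $s$ of these colours lie outside $C(Z)$, and at most $s$ lie in it. So $s\ge dn/6$.
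\end{proof}

\noindent
When $3$ divides $d$, the optimal coefficient of $\Delta$ for $d$-degenerate graphs therefore lies between $\frac{25}{12}d$ and $3d-1$. It would be interesting to determine it for large $d$. We also do not know whether the error term $\eps\Delta$ in Theorem~\ref{thm:main} can be replaced by a function of $k$ alone.

\end{document}
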